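\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}

\title[Oriented matroid polytopes and their face numbers]{Oriented matroid polytopes, locally polytopal spheres and their face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
B\'ar\'any asked whether the smallest face number of a convex polytope is always its number of vertices or of facets. Hinman proved this, and asked whether it holds for strongly regular CW spheres. We prove it for all oriented matroid polytopes, with the same sharp constants as for convex polytopes, and for all complete fans. We also show that it follows from a local condition. It therefore holds for every complex with polytopal facets and vertex figures, regardless of topology or shellability, and for all strongly regular spheres of dimension at most five. The case of arbitrary spheres of higher dimension remains open.
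\end{abstract}
\maketitle

\section{Introduction}

A $d$-dimensional convex polytope has face numbers $f_0,\dots,f_{d-1}$, and B\'ar\'any asked whether these always satisfy
\begin{equation}\label{eq:barany}
f_k\geq \min\{f_0,f_{d-1}\}.
\end{equation}
This was proved by Hinman \cite{Hinman1}, in a quantitative form. Setting
\[\rho(d,k):=\frac12\left[\binom{\lceil d/2\rceil}{k}+\binom{\lfloor d/2\rfloor}{k}\right],\]
he showed that
\begin{equation}\label{eq:hinman}
f_k\geq \rho(d,k)\,f_0,\qquad f_k\geq \rho(d,d-1-k)\,f_{d-1}.
\end{equation}
These inequalities involve only the face lattice, so one may ask how much convexity they need. A regular CW complex is strongly regular if any two closed cells meet in a closed cell or not at all, and Hinman \cite{Hinman2} asks whether \eqref{eq:barany} holds for every strongly regular CW sphere of dimension $d-1$. He proves this for spheres which are both shellable and dual shellable.

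Two standard generalisations of convex polytopes are oriented matroid polytopes and complete fans. Each gives a strongly regular sphere, and neither comes with line shellings. Our main result answers the question for the first of these.

\begin{thm}\label{Thm:main}
The face numbers of any oriented matroid polytope of rank $d+1$ satisfy \eqref{eq:hinman}, and hence \eqref{eq:barany}, for all $0\leq k\leq d-1$.
\end{thm}

The constants are optimal, as they are approached by neighbourly simplicial polytopes with many vertices, and by their duals. Reversing the face lattice gives the same inequalities for the regions of an essential arrangement of pseudospheres.

We deduce Theorem \ref{Thm:main} from a statement about arbitrary sets of vertices or facets.

\begin{thm}\label{Thm:expansion}
Let $M$ be an oriented matroid polytope of rank $d+1$, and let $0\leq k\leq d-1$.
\begin{enumerate}
\item For any set $S$ of vertices, at least $\rho(d,k)|S|$ faces of dimension $k$ contain a member of $S$.
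\item For any set $S$ of facets, at least $\rho(d,k)|S|$ faces of dimension $d-1-k$ are contained in a member of $S$.
\end{enumerate}
\end{thm}

The advantage of this form is that it passes from the cells of a complex to the whole complex. As a result, B\'ar\'any's inequality needs no global hypothesis.

\begin{thm}\label{Thm:local}
Let $L$ be a finite graded lattice of rank $d+1\geq 2$. Suppose that every facet and every vertex figure of $L$ is the face lattice of an oriented matroid polytope, or the dual of one. Then for $0\leq k\leq d-1$,
\[f_k\geq \rho(d-1,k)\,f_0,\qquad f_k\geq \rho(d-1,d-1-k)\,f_{d-1},\]
and $L$ satisfies \eqref{eq:barany}. The same holds if some vertex figures are instead face lattices of complete fans.
\end{thm}

\begin{cor}\label{Cor:fans}
Inequality \eqref{eq:barany} holds for every complete fan, and for every strongly regular tiling of a closed spherical, Euclidean or hyperbolic manifold by convex polytopes.
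\end{cor}

Near the two ends of the $f$-vector, we can remove the local hypothesis as well.

\begin{prop}\label{Prop:low}
Every strongly regular CW sphere of dimension $d-1$ satisfies \eqref{eq:barany} for $k\leq 2$ and for $k\geq d-3$. In particular, Hinman's question has a positive answer for spheres of dimension at most five.
\end{prop}

\begin{remark}
We do not settle Hinman's question for arbitrary spheres of dimension six or more. Our methods reduce it to Question \ref{Q:hall}, which we leave open.
\end{remark}

\subsection{Comparison to existing results}

The proof of \eqref{eq:hinman} in \cite{Hinman1} uses solid angles, building on work of Perles--Shephard \cite{PS}. The proof in \cite{Hinman2} replaces angles by a shelling. Our counting follows the same pattern as these papers: we find two faces of complementary size at each vertex or facet, and these account for the two binomial coefficients in $\rho(d,k)$.

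For convex polytopes, polarity exchanges the two inequalities in \eqref{eq:hinman}. Billera--Munson \cite{BM} showed that an oriented matroid polytope need not have a polar, so we must prove them separately. For the vertices, we use a tournament in the role of a generic linear functional. For the facets, we use a generic extension to assign faces to facets, an idea used by Kleinschmidt--Onn \cite{KO} to partition oriented matroid polytopes and fans.

The existence of the complementary faces within a facet is a Radon-type statement, which we prove by the deleted join method (see \cite{Matousek}). It is close in spirit to the theorem of Bajm\'oczy--B\'ar\'any \cite{BB} on opposite faces of a polytope. Tucker-type labellings have previously been connected with oriented matroids by \v{Z}ivaljevi\'c \cite{Ziv}.

\subsection{Summary of proof}

Both parts of Theorem \ref{Thm:expansion} are double counts, and Theorem \ref{Thm:local} needs one further observation.

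\begin{enumerate}
\item A generic rank two quotient defines a tournament on the vertices. Each $k$-face has at most one source and one sink. By induction on rank, each vertex occurs at least $2\rho(d,k)$ times as a source or sink.
\item A generic direction pushes each face into at most one facet, as does the opposite direction. By the Borsuk--Ulam theorem, each facet receives a face of dimension $d-1-k$ at least $2\rho(d,k)$ times.
\item If each vertex of a complex is assigned to the first cell containing it, then the counts made in different cells do not overlap.
\end{enumerate}

\subsection{Structure of this paper}
Section \ref{Sec:background} fixes notation and lists the facts about oriented matroids that we use. Section \ref{Sec:expansion} proves Theorems \ref{Thm:main} and \ref{Thm:expansion}. Section \ref{Sec:applications} treats fans, the passage from local to global, and low dimensions. Section \ref{Sec:questions} describes what remains open.

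\section{Face lattices and oriented matroids}\label{Sec:background}

\subsection{Lattices and expansion}

A lattice of \emph{dimension} $d$ will mean a finite graded lattice $L$ of rank $d+1$. Its $k$-faces are its elements of rank $k+1$, and $f_k$ is their number. The $0$-faces are vertices and the $(d-1)$-faces are facets. We identify a face $F$ with the lattice $[\hat0,F]$, and the vertex figure of a vertex $v$ is $[v,\hat1]$. We write $L^*$ for the dual lattice.

Adjoining $\hat0$ and $\hat1$ to the cells of a strongly regular $(d-1)$-sphere gives a lattice of dimension $d$. So does adjoining $\hat1$ to a complete fan of pointed cones in $\mathbb{R}^d$.

\begin{defi}
For a set $S$ of vertices of $L$, let $N_k(S)$ be the set of $k$-faces lying above some member of $S$. The $k$th \emph{expansion} of $L$ is
\[\eta_k(L):=\min_{S\neq\emptyset}\frac{|N_k(S)|}{|S|}.\]
\end{defi}

Thus $f_k\geq\eta_k(L)f_0$ and $f_{d-1-k}\geq \eta_k(L^*)f_{d-1}$. Theorem \ref{Thm:expansion} says that $\eta_k(L)$ and $\eta_k(L^*)$ are at least $\rho(d,k)$. These bounds also hold for $k=d$, trivially, as $\rho(d,d)=0$ for $d\geq 2$, while $\rho(1,1)=1/2$ and $\rho(0,0)=1$.

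We need two properties of the constants. First, $\rho(d,k)\geq 1$ whenever $2k\leq d$. Second, since $\binom{a}{k}$ is a convex nondecreasing function of the integer $a\geq0$,
\begin{equation}\label{eq:convex}
\binom ak+\binom bk\geq 2\rho(d,k)\qquad\text{whenever } a,b\geq 0,\ a+b\geq d.
\end{equation}

\subsection{Convexity in oriented matroids}

Our reference is \cite{BLSWZ}. Let $M$ be an oriented matroid on a finite set $E$. The following facts are from Chapters 3 and 4 and \S7.2 of that book.

\begin{enumerate}[label=(O\arabic*)]
\item\label{O:orth} If $X$ is a covector and $Z$ a vector, the products $X_eZ_e$ are either all zero or include both signs.
\item\label{O:elim} If $Z,Z'$ are vectors with $Z_e=-Z'_e\neq0$, there is a vector $V$ with $V_e=0$ which agrees with the composition $Z\circ Z'$ wherever $Z$ and $Z'$ do not have opposite nonzero signs.
\item\label{O:tope} If $M$ has positive rank and $X$ is a covector with no zeros, then setting $X$ to zero on a suitable rank one flat gives a covector.
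\item\label{O:gen} If $M$ has positive rank, it has an extension of the same rank by an element $q$ lying in the span of no nonspanning subset of $E$, such that every nonnegative cocircuit of $M$ extends to a cocircuit positive at $q$.
\end{enumerate}

For \ref{O:gen} one takes the lexicographic extension along an ordered basis, with all signs positive. We call such an extension \emph{generic}.

We say $M$ is \emph{acyclic} if the everywhere positive sign vector is a covector. Its \emph{faces} are then the zero sets of its nonnegative covectors. They form the Las Vergnas lattice $L(M)$, with least element $\emptyset$, greatest element $E$, and meet given by intersection. An \emph{oriented matroid polytope} is an acyclic oriented matroid in which every singleton is a face. The next facts are from \S4.3, \S9.1 and \S9.2 of \cite{BLSWZ}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:lattice} The lattice $L(M)$ is atomic, coatomic, and graded by matroid rank. For a face $G$, the minors $M|G$ and $M/G$ are acyclic, with face lattices $[\emptyset,G]$ and $[G,E]$.
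\item\label{F:KM} Let $E_0$ consist of one element from each rank one face. A covector which is nonnegative on $E_0$ is nonnegative. The restriction $M|E_0$ is an oriented matroid polytope, and $G\mapsto G\cap E_0$ is an isomorphism of face lattices.
\item\label{F:ball} If $M$ has rank $r\geq1$, then $L(M)$ is the face lattice of a regular CW ball of dimension $r-1$, with a single top cell.
\end{enumerate}

\begin{lem}\label{Lem:binomial}
An interval of length $r$ in $L(M)$ has at least $\binom ri$ elements of relative rank $i$.
\end{lem}

\begin{proof}
We may assume $0<i<r$. By \ref{F:lattice}, the interval has an atom $a$ and a coatom $H$ with $a\not\leq H$. By induction, at least $\binom{r-1}{i}$ elements of rank $i$ lie below $H$, and at least $\binom{r-1}{i-1}$ lie above $a$. No element does both.
\end{proof}

The \emph{deleted join} of the ball in \ref{F:ball} is the regular CW complex $D(M)$ with a cell $A*B$, of dimension $\rk A+\rk B-1$, for each ordered pair of disjoint faces which are not both empty. Swapping $A$ and $B$ is a free involution.

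\begin{lem}\label{Lem:deleted}
If $M$ is acyclic of rank $r\geq1$, then $\widetilde H_i(D(M),\mathbb{F}_2)=0$ for $i\leq r-2$.
\end{lem}

\begin{proof}
Let $C$ be the augmented cellular chain complex of the ball over $\mathbb{F}_2$, with basis $L(M)$. For a face $H$, let $U_H$ be the quotient of $C$ with basis the faces containing $H$. If $H\neq E$, this is a shift of the augmented chain complex of the ball of $M/H$, so it is exact.

For a face $A\neq E$, let $C_A\subset C$ be spanned by the faces disjoint from $A$. The projections $U_H\to U_{H'}$, for $H'$ covering $H$, give a sequence of complexes
\[0\to C_A\to U_\emptyset\to\bigoplus_{\substack{H\subseteq A\\ \rk H=1}}U_H\to\bigoplus_{\substack{H\subseteq A\\ \rk H=2}}U_H\to\cdots\to U_A\to0.\]
This sequence is exact. Indeed, the part belonging to a basis element $G$ is the augmented cochain complex of the closed cell $G\cap A$ when this is nonempty, and is an isomorphism between the first two terms otherwise. Hence $C_A$ is exact.

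Now filter the augmented chain complex of $D(M)$ by the rank of the first face. The graded pieces are sums of shifts of the $C_A$ with $A\neq E$, together with the single cell $E*\emptyset$, which has dimension $r-1$.
\end{proof}

We combine this with Walker's homological Borsuk--Ulam theorem \cite{Walker}: if a finite complex with a free involution has $\widetilde H_i(-,\mathbb{F}_2)=0$ for all $i\leq n$, then it has no equivariant map to $S^n$ with the antipodal action.

\section{Expansion in oriented matroid polytopes}\label{Sec:expansion}

\subsection{Sets of vertices}

We first show that the two sides of a generic hyperplane contain faces of complementary size.

\begin{lem}\label{Lem:split}
Let $Q$ be acyclic of rank $r$, and let $X$ be a covector with no zeros. Then $Q$ has faces $A,B$, possibly empty, such that $X$ is positive on $A$, negative on $B$, and
\[\rk A+\rk B\geq r.\]
\end{lem}

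\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By \ref{F:KM}, applied to $Q$ and to its faces, we may assume that $Q$ is an oriented matroid polytope.

By \ref{O:tope}, there is an element $a$ such that setting $X_a$ to zero gives a covector. This is a covector with no zeros of $Q/a$, which is acyclic because $\{a\}$ is a face. Induction and \ref{F:lattice} give faces $A',B'$ of $Q$, both containing $a$, such that $X$ is positive on $A'\setminus a$, negative on $B'\setminus a$, and
\[\rk A'+\rk B'\geq (r-1)+2.\]
By symmetry we may assume $X_a=+$. As $[\emptyset,B']$ is coatomic, $B'$ has a facet $B$ not containing $a$. The faces $A'$ and $B$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:expansion}(1)]
Extend $M$ by successive generic elements $p_1,\dots,p_{d-1}$, and let $\chi$ be a chirotope of the extension. For $v,w\in E$, set
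\[X^v_w:=\chi(p_1,\dots,p_{d-1},v,w).\]
Each $X^v$ is the restriction of a cocircuit, so is a covector of $M$. Distinct vertices are independent, so by genericity $X^v$ vanishes only at $v$.

Call $v$ a \emph{source} of a face $G\ni v$ if $X^v$ is positive on $G\setminus v$, and a \emph{sink} if it is negative there. Since $X^v_w=-X^w_v$, a face has at most one source and at most one sink.

Apply Lemma \ref{Lem:split} to the covector $X^v$ of $M/v$, which has rank $d$. We obtain intervals $[v,A]$ and $[v,B]$ of $L(M)$, of lengths $a$ and $b$ with $a+b\geq d$. The vertex $v$ is a source of every face in the first and a sink of every face in the second. By Lemma \ref{Lem:binomial} and \eqref{eq:convex}, it therefore occurs at least
\[\binom ak+\binom bk\geq2\rho(d,k)\]
times as the source or sink of a $k$-face. Summing over $v\in S$ gives $2|N_k(S)|\geq 2\rho(d,k)|S|$.
\end{proof}

\subsection{Sets of facets}

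For a convex cone, the polar of Lemma \ref{Lem:split} expresses a vector as the difference of two vectors lying in small faces. We prove the oriented matroid version topologically.

\begin{lem}\label{Lem:radon}
Let $Q$ be acyclic of rank $r\geq1$, and let $Q^+$ be an extension of the same rank by new elements $p_1,\dots,p_r$ which form a basis. Then $Q$ has disjoint faces $A,B$ with
\[\rk A+\rk B\leq r,\]
and $Q^+$ has a vector $Z$ supported on $A\cup B\cup\{p_1\}$, such that $Z_{p_1}=+$, $Z\geq0$ on $A$, and $Z\leq 0$ on $B$.
\end{lem}

\begin{proof}
Let $P$ be the poset of pairs $(A,B)$ of disjoint faces with $1\leq\rk A+\rk B\leq r$, ordered by inclusion in each entry. This is the face poset of the $(r-1)$-skeleton of $D(Q)$. By Lemma \ref{Lem:deleted}, its order complex has no reduced mod two homology in degrees at most $r-2$.

Call a nonzero vector of $Q^+$ \emph{$i$-admissible} for $(A,B)$ if it is supported on $A\cup B\cup\{p_1,\dots,p_i\}$, nonnegative on $A$, and nonpositive on $B$. Such a vector is nonzero somewhere on $A\cup B$, as the $p_j$ are independent.

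An $r$-admissible vector exists: take the fundamental circuit of any element of $A\cup B$, with the appropriate sign. No $0$-admissible vector exists. If one were nonzero on $B$, it would violate \ref{O:orth} against the nonnegative covector of $Q$ with zero set $A$, and the same argument applies with $A$ and $B$ exchanged.

So there is a least $i$ for which an $i$-admissible vector $Z$ exists, and $1\leq i\leq r$. By minimality $Z_{p_i}\neq0$. This sign does not depend on $Z$. Indeed, two $i$-admissible vectors never have opposite signs on $A\cup B$. If they had opposite signs at $p_i$, then \ref{O:elim} would produce a vector vanishing at $p_i$ and agreeing with their composition on $A\cup B$, which would be $(i-1)$-admissible. We may therefore define
\[\lambda(A,B):=Z_{p_i}\cdot i\in\{\pm1,\dots,\pm r\}.\]

Negating vectors shows that $\lambda(B,A)=-\lambda(A,B)$. A vector which is $i$-admissible for a pair is also $i$-admissible for every larger pair, so comparable pairs never have opposite labels.

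We claim that the labels $\pm1$ occur. This is clear if $r=1$. If $r\geq 2$ and they do not occur, then $\lambda$ is an equivariant simplicial map from the order complex of $P$ to the boundary of the cross-polytope with vertices $\pm2,\dots,\pm r$. This boundary is $S^{r-2}$, contradicting Walker's theorem. A pair with label $+1$ now gives the required faces and vector.
\end{proof}

We turn this into a count. Let $N$ be an oriented matroid of rank $d$, with a basis $p_1,\dots,p_d$. Let $F$ be a subset disjoint from this basis such that $N|F$ is acyclic of rank $d$.

\begin{defi}
For a face $G$ of $N|F$ and a sign $\epsilon$, we say that $F$ \emph{captures} $(G,\epsilon)$ if $N$ has a vector $Z$ supported on $F\cup\{p_1\}$, with $Z_{p_1}=\epsilon$ and $Z\geq0$ on $F\setminus G$.
\end{defi}

For a configuration of real vectors, this says that $-\epsilon p_1$ lies in $\operatorname{cone}(F)+\Span(G)$.

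\begin{cor}\label{Cor:capture}
For $0\leq k\leq d-1$, the set $F$ captures at least $2\rho(d,k)$ pairs $(G,\epsilon)$ with $\rk G=d-k$.
\end{cor}

\begin{proof}
Take $A,B,Z$ from Lemma \ref{Lem:radon} for $Q=N|F$. The vector $Z$ shows that $F$ captures $(G,+)$ for all $G\in[B,F]$, and $-Z$ shows that it captures $(G,-)$ for all $G\in[A,F]$. The lengths of these intervals sum to at least $d$. We conclude by Lemma \ref{Lem:binomial} and \eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:expansion}(2)]
Let $M^+$ be the extension of $M$ by successive generic elements $q,p_1,\dots,p_d$, and set $N=M^+/q$. Then $N$ has rank $d$, with basis $p_1,\dots,p_d$. For each facet $F$ of $M$, the element $q$ is outside the span of $F$, so $N|F=M|F$.

By Corollary \ref{Cor:capture}, it suffices to show that each pair $(G,\epsilon)$ is captured by at most one facet. Suppose it is captured by two distinct facets $F,F'\supseteq G$. Lift the witnessing vectors to vectors $Z,Z'$ of $M^+$, supported on $F\cup\{q,p_1\}$ and $F'\cup\{q,p_1\}$.

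The element $p_1$ lies in the span of the rest of the support of $Z$. By genericity, that set has rank $d+1$, so its intersection with $F$ has rank $d$. Since $F\cap F'$ has smaller rank, $Z$ is nonzero somewhere on $F\setminus F'$. It is nonnegative on this set, because $G\subseteq F'$. In the same way, $Z'$ is nonnegative and somewhere nonzero on $F'\setminus F$.

Apply \ref{O:elim} to $Z$ and $-Z'$ at $p_1$. We obtain a vector $V$ supported on $F\cup F'\cup\{q\}$, equal to $Z$ on $F\setminus F'$ and to $-Z'$ on $F'\setminus F$.

Let $C$ be the nonnegative cocircuit of $M$ with zero set $F$. By \ref{O:gen}, its extension is positive at $q$. For $e\in E$, the products $C_eV_e$ are nonpositive and not all zero, so \ref{O:orth} forces $V_q=+$. For the cocircuit with zero set $F'$, the corresponding products are nonnegative and not all zero, which forces $V_q=-$. This is a contradiction.
\end{proof}

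\begin{proof}[Proof of Theorem \ref{Thm:main}]
Taking $S$ to be all vertices, or all facets, in Theorem \ref{Thm:expansion} gives \eqref{eq:hinman}. One of $k$ and $d-1-k$ is at most $d/2$, so one of the two constants is at least one.
\end{proof}

\section{Examples and applications}\label{Sec:applications}

We begin with fans, where the uniqueness of the capturing facet is immediate.

\begin{prop}\label{Prop:fans}
Let $L$ be the face lattice of a complete fan in $\mathbb{R}^d$. Then $\eta_k(L^*)\geq\rho(d,k)$ for $0\leq k\leq d-1$.
\end{prop}

\begin{proof}
Choose a generator of each ray, and a basis $p_1,\dots,p_d$ of $\mathbb{R}^d$ such that $p_1$ lies in no proper subspace spanned by generators. Let $N$ be the oriented matroid of all these vectors, and identify each cone with its set of generators.

Fix a cone $G$. The images in $\mathbb{R}^d/\Span(G)$ of the maximal cones containing $G$ have disjoint interiors, and the image of $-\epsilon p_1$ is on the boundary of none of them. So $(G,\epsilon)$ is captured by at most one maximal cone. The result follows from Corollary \ref{Cor:capture}.
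\end{proof}

\subsection{From local to global}

\begin{lem}\label{Lem:local}
Let $L$ be a lattice of dimension $d$, and let $0\leq k\leq e\leq d$. Then
\[\eta_k(L)\geq\min\{\eta_k(F): F\text{ an $e$-face of }L\}.\]
\end{lem}

\begin{proof}
Let $c$ be the minimum on the right, and list the $e$-faces as $F_1,\dots,F_m$. Given a set $S$ of vertices, let $S_i$ consist of those $v\in S$ for which $F_i$ is the first face in the list above $v$. These sets partition $S$.

Let $T_i$ be the set of $k$-faces below $F_i$ and above some member of $S_i$, so that $|T_i|\geq c|S_i|$. A face in $T_i$ does not lie below $F_h$ for any $h<i$, since one of its vertices does not. The $T_i$ are therefore disjoint subsets of $N_k(S)$, and $|N_k(S)|\geq c|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:local}]
The facets of $L$ have dimension $d-1$, so Theorem \ref{Thm:expansion} and Lemma \ref{Lem:local} give $\eta_j(L)\geq\rho(d-1,j)$ for $0\leq j\leq d-1$. The facets of $L^*$ are the duals of the vertex figures of $L$. Theorem \ref{Thm:expansion}, Proposition \ref{Prop:fans} and Lemma \ref{Lem:local} thus give $\eta_j(L^*)\geq\rho(d-1,j)$.

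Taking $j=k$ and $j=d-1-k$ respectively yields the two inequalities. One of these values of $j$ is at most $(d-1)/2$, which gives \eqref{eq:barany}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:fans}]
In each case the facets are combinatorially convex polytopes. The vertex figures are complete fans: the quotient fans along rays in the first case, and the fans of tangent cones in the second.
\end{proof}

\begin{ex}
Take any finite collection of $(d-1)$-polytopes, glued along faces by combinatorial isomorphisms to form a strongly regular complex with polytopal vertex figures. Theorem \ref{Thm:local} applies to this complex. The gluings need not be affine, and the realisations of the cells and vertex figures need not be compatible with one another.
\end{ex}

\subsection{Faces of small dimension}

Recall that a graded lattice is \emph{Gorenstein*} over $\mathbb{F}_2$ if the open part of each interval of length $r\geq1$ has the mod two homology of $S^{r-2}$. Face lattices of strongly regular spheres have this property, and it passes to intervals and duals.

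\begin{lem}\label{Lem:low}
Let $k\leq2$, and let $L$ be a Gorenstein* lattice of dimension $2k$. Then $\eta_k(L)\geq1$.
\end{lem}

\begin{proof}
For $k=0$ there is nothing to prove, and for $k=1$ the lattice is a polygon. Let $k=2$. The faces of dimension at most two form a regular CW complex $X$, which is connected and has $H_1(X,\mathbb{F}_2)=0$. Each vertex figure is a strongly regular $2$-sphere, so each vertex lies on at least four edges.

Given a nonempty set $S$ of vertices, let $n_i$ be the number of $i$-cells meeting $S$. Let $Y$ be the subcomplex of cells disjoint from $S$, and let $c$ be its number of components. The long exact sequence of the pair gives $\dim H_1(X,Y;\mathbb{F}_2)\leq c$, so
\[n_0-n_1+n_2=\chi(X,Y)\geq -c.\]
Write $n_1=e+e'$, where $e$ counts the edges with both ends in $S$. The degree bound gives $2e+e'\geq4n_0$. The graph of $X$ is connected and each edge lies on a cycle, so at least two edges leave each component of $Y$. Thus $e'\geq2c$, and $n_1\geq 2n_0+c$. We conclude that $n_2\geq n_1-n_0-c\geq n_0$.
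\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:low}]
Let $L$ be the face lattice, and set $j=\min\{k,d-1-k\}$. Then $j\leq2$ and $2j\leq d-1$. Lemmas \ref{Lem:local} and \ref{Lem:low}, applied to the $2j$-faces of $L$ and $L^*$, give $f_j\geq f_0$ and $f_{d-1-j}\geq f_{d-1}$.
\end{proof}

\begin{remark}
Only proper intervals of $L$ were used, so Proposition \ref{Prop:low} also holds for strongly regular decompositions of closed manifolds.
\end{remark}

\section{Further questions}\label{Sec:questions}

By Lemma \ref{Lem:local}, a positive answer to the following would give \eqref{eq:barany} for all strongly regular spheres and closed manifolds.

\begin{question}\label{Q:hall}
Does every Gorenstein* lattice $L$ of dimension $2k$ satisfy $\eta_k(L)\geq1$?
\end{question}

By Hall's marriage theorem, the first case we cannot decide asks whether the vertices of a strongly regular homology $5$-sphere can be matched to distinct $3$-faces containing them.

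The sharp constants in Theorem \ref{Thm:main} came from a single generic extension of the whole polytope. In Theorem \ref{Thm:local} there is no such global choice, and we lose one dimension.

\begin{question}
Do the inequalities \eqref{eq:hinman} hold for every strongly regular sphere with polytopal facets and vertex figures?
\end{question}

\end{document}
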